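# Shot noise in next-generation neural mass models beyond the steady state

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of $N$ quadratic integrate-and-fire neurons can be described by a neural mass model with added shot noise. So far this noise has been calculated near steady states, using a closure whose error is unknown. In this Letter we construct the noise along an arbitrary macroscopic trajectory and prove that the resulting stochastic model reproduces the pulse-coupled network realization by realization. On a fixed time interval the error is $O(N^{-2/3}\ln^2N)$, against noise of order $N^{-1/2}$. In stable regimes it remains negligible up to times $N^{1/4}$, apart from logarithms. We obtain the noise spectrum for collective oscillations and find two effects missing from the stationary theory. Lorentzian heterogeneity produces a constant offset at least of the same order as the noise. With regularly sampled currents, the spectrum also remembers past transients.

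---

The collective activity of neurons is seldom steady. Populations follow stimuli, generate rhythms and switch between states, and a reduced model has to remain reliable during all these processes. Next-generation neural mass models achieve this for infinite populations. They are based on the Ott–Antonsen theory [1] and describe networks of $\theta$-neurons [2] or quadratic integrate-and-fire (QIF) neurons [3,4] by a few ordinary differential equations, for any external input.

For finite populations, Klinshov and Kirillov [5] supplemented such a model with shot noise. Approximating it by the noise of neurons with constant input, they obtained the output spectrum $W_J=|1+JS|^2W_0$. Here $W_0$ is the spectrum of a sum of periodic spike trains, $J$ is the coupling strength and $S$ is the frequency response of the model. The approach was later applied to switching between states [6] and extended to non-Lorentzian distributions and subpopulations [7]. These calculations assume a steady state and are validated by simulations. Oscillatory regimes are named as an open direction in Ref. [7].

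In this Letter we remove the assumption of stationarity and replace the closure by an error estimate. We first find the statistics of the noise for an arbitrary prescribed input. We then prove that the same noise drives the coupled network, whatever the sign and strength of the coupling. The result also shows when the stationary formula holds and how it must be corrected otherwise.

Consider the network

$$
\dot V_j=V_j^2+\eta_j+h(t),\qquad h=I(t)+Js(t),\qquad s=\langle\dot n_j\rangle. \tag{1}
$$

A neuron fires when $V_j$ reaches $+\infty$ and restarts from $-\infty$. The number of its spikes in $(0,t]$ is $n_j(t)$, and angular brackets denote the average over the $N$ neurons. Thus $s$ consists of $\delta$-pulses.

The density $g(\eta)$ of the bias currents is any rational density with simple poles. Let $\zeta_l$ be its poles in the upper half-plane and $c_l=2\pi i\operatorname{Res}_{\zeta_l}g$, so that $\sum_lc_l=1$. Put $\kappa=\lim_{\eta\to\infty}\eta^2g(\eta)$. The Lorentzian with centre $\zeta$ and half-width $\gamma$ has one such pole, $\zeta+i\gamma$, and $\kappa=\gamma/\pi$.

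We treat two ways of choosing the currents. In *random* sampling they are independent. In *regular* sampling they are the quantiles

$$
\int_{\eta_j}^\infty g\,d\eta=p_j=\frac{j-1+a}{N-1+2a},\qquad 0<a\le1, \tag{2}
$$

where $a=1$ is the customary choice [3]. The initial potentials have a Lorentzian distribution,

$$
V_j(0)=v_{\rm in}-\pi r_{\rm in}\cot\pi\theta_j,\qquad r_{\rm in}>0, \tag{3}
$$

with $\theta_j$ uniform on $(0,1)$ and independent of each other and of the currents.

We write $L=\ln N$ and $k=\sqrt{1+|\eta|}$, so that $g\le Ck^{-4}$. The observation time satisfies $1\le T\le N$. The letter $C$ stands for constants independent of $N$ and $T$, and "with high probability" means with probability tending to one as $N\to\infty$.

Let us first express the spike trains through the input $h$, which may be any bounded function plus finitely many pulses. Consider the linear equation

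$$
\ddot u+(\eta+h)u=0,\qquad u(0)=1,\quad \dot u(0)=-z_{\rm in}, \tag{4}
$$

with $z_{\rm in}=v_{\rm in}+i\pi r_{\rm in}$. The function $z=-\dot u/u$ obeys $\dot z=z^2+\eta+h$. Since

$$
-\operatorname{Im}(u^*\dot u)=\pi r_{\rm in}+\operatorname{Im}\eta\int_0^t|u|^2dt', \tag{5}
$$

we have $u\ne0$ and $\operatorname{Im}z>0$ whenever $\operatorname{Im}\eta\ge0$. Hence $u=|u|e^{-i\pi\Phi}$ with the increasing phase $\Phi(\eta,t)=\pi^{-1}\int_0^t\operatorname{Im}z\,dt'$.

For $\eta=\eta_j$, the real function $u_j=|u|\sin\pi(\Phi+\theta_j)$ solves the same linear equation, and $-\dot u_j/u_j$ satisfies (1) and (3). Therefore

$$
V_j=\operatorname{Re}z-\operatorname{Im}z\,\cot\pi(\Phi+\theta_j),\qquad n_j(t)=\lfloor\Phi(\eta_j,t)+\theta_j\rfloor. \tag{6}
$$

This is Milne's amplitude–phase representation [8], or equivalently the Watanabe–Strogatz transformation [9] at each $\eta$. The average of $n_j$ over $\theta_j$ equals $\Phi$, so $\Phi$ is nondecreasing in $\eta$ by Sturm comparison.

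Spikes cannot accumulate in the network (1). Indeed, Lyapunov's inequality [10] gives $n_j\le1+\frac12(t\int_0^t|\eta_j+h|)^{1/2}$, and the right-hand side grows only as $\langle n_j\rangle^{1/2}$.

We define the shot noise generated by the input $h$ as $\chi[h]=\sqrt N\dot\xi$, where

$$
\xi(t)=\big\langle\lfloor\Phi(\eta_j,t)+\theta_j\rfloor\big\rangle-\int g(\eta)\Phi(\eta,t)\,d\eta. \tag{7}
$$

Start with an uncoupled population driven by a prescribed bounded input $\bar h(t)$. Bars mark quantities calculated with this input, and $\chi_0=\chi[\bar h]$. Let $\nu_0(\eta)=\sqrt{\max(\eta,0)}/\pi$, and let $\Delta$ denote the increment over an interval $(t',t]$. Comparison with constant inputs gives, uniformly in $\eta_j$ and $\theta_j$,

$$
|\Delta\bar n_j-\nu_0(\eta_j)\Delta t|\le C(1+\Delta t). \tag{8}
$$

The unbounded contribution of fast neurons is therefore constant in time and can be separated:

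$$
\chi_0=b_N+\chi_1,\qquad b_N=\sqrt N\Big[\langle\nu_0(\eta_j)\rangle-\int g\nu_0\,d\eta\Big]. \tag{9}
$$

Take regular sampling and $\kappa>0$. As a function of the quantile level $p$, the frequency $\nu_0$ equals $\sqrt\kappa/(\pi\sqrt p)$ plus a function of bounded variation. The latter has quadrature error $O(1/N)$. For the former we use $\sum_{j=0}^{N-1}(j+a)^{-1/2}=2\sqrt N+\zeta_H(\frac12,a)+O(N^{-1/2})$, where $\zeta_H$ is the Hurwitz zeta function. This yields

$$
b_N\to b=\frac{\sqrt\kappa}{\pi}\,\zeta_H(\tfrac12,a). \tag{10}
$$

If $\kappa=0$, then $\nu_0$ is monotone and $O(p^{-1/6})$, so $b_N=O(N^{-1/3})$ and (10) still holds.

For the Lorentzian with $a=1$ the offset is $b\approx-0.262\sqrt\gamma$. It can be removed by choosing $a\approx0.3027$, the zero of $\zeta_H(\frac12,a)$. The same zero is known from the locking of finite oscillator arrays [11].

For random sampling and $\kappa>0$, the probability that $\nu_0>x$ behaves as $\kappa/(\pi x)^2$. The central limit theorem for a slowly varying truncated variance [12] then shows that $b_N/\sqrt{\ln N}$ tends to a centred Gaussian variable of variance $\kappa/\pi^2$. The offset thus exceeds the time-dependent noise by a factor of order $\sqrt{\ln N}$. For $\kappa=0$ the ordinary central limit theorem applies to $b_N$. In all cases $|b_N|\le L$ with high probability.

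By (8), an integral of $\chi_1$ over an interval of bounded length is a normalized sum of bounded independent terms. Its mean is zero for random sampling. For regular sampling the mean is $\sqrt N$ times the quadrature error of $\Delta\bar\Phi-\nu_0\Delta t$. This function is bounded. By monotonicity its total variation on $k\le M$ is at most $CMT$, and the region $k>M$ has weight at most $CM^{-2}$. The quadrature error is thus at most $C(MT/N+M^{-2})$, and $M=(N/T)^{1/3}$ bounds the mean by $CT^{2/3}N^{-1/6}$.

The Lindeberg theorem now shows that the integrals of $\chi_1$ over fixed intervals, or against smooth test functions, become jointly Gaussian with zero mean. At given $\eta$, the count $\Delta\bar n$ takes two adjacent integer values and has mean $\Delta\bar\Phi$. Hence

$$
\operatorname{Var}\int_{t'}^t\chi_1\to\int g\,\{\Delta\bar\Phi\}\big(1-\{\Delta\bar\Phi\}\big)d\eta+(1-\sigma)\operatorname{Var}_g(\Delta\bar\Phi-\nu_0\Delta t). \tag{11}
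$$

Here braces denote the fractional part, $\sigma=1$ for regular sampling and $\sigma=0$ for random sampling. The variances of all increments determine the two-time covariance, so Eq. (11) specifies the limit of $\chi_1$ completely.

For regular sampling the variance (11) never exceeds $1/4$. With the customary Lorentzian quantiles, the offset therefore outweighs the noise in the spike count already for $\Delta t>2/\sqrt\gamma$.

Next we calculate the spectrum for an oscillating input. Suppose that $\bar h-h_P$ is absolutely integrable on $t>0$, where $h_P$ is bounded and has period $P$. We define the spectrum by

$$
\lim_{\ell\to\infty}\frac1P\int_{\ell P}^{(\ell+1)P}\!d\tau\lim_{N\to\infty}\operatorname{Var}\int f(t-\tau)\chi_1(t)\,dt=\int|\hat f|^2W_0\,d\nu. \tag{12}
$$

The test function $f$ is real, smooth and compactly supported, and $\hat f(\nu)=\int fe^{-2\pi i\nu t}dt$. We require $\hat f(m/P)=0$ for all integers $m$, which removes the lines at the harmonics of the rhythm.

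Let $X(\eta,\theta)=\int f(t-\tau)\,d\bar n(t)$ be the contribution of one neuron. It is bounded because of (8) and $\hat f(0)=0$. The inner limit in (12) is the full variance of $X$ for random sampling, and it is $\int g\operatorname{Var}_\theta X\,d\eta$ for regular sampling.

With the input $h_P$, Eq. (4) is Hill's equation [13]; periodic Riccati equations have been used for infinite populations in Ref. [14]. A discrete set of points divides the $\eta$ axis into instability zones and stability bands. By Levinson's theorem [15], applied after the Floquet change of variables, an integrable perturbation leaves a basis of solutions asymptotic to the two Floquet solutions.

In an instability zone the growing solution dominates for all $\theta$ except at most one. The spike train becomes $P$-periodic or stops, and $X\to0$. Neurons locked to the rhythm therefore do not contribute to $W_0$.

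In a band there is a Floquet solution $u_P=|u_P|e^{-i\pi\Phi_P}$ with increasing phase and with $\Phi_P-\nu_Pt$ periodic. The firing rate $\nu_P(\eta)$ has a positive derivative there. Asymptotically $u=\alpha u_P+\beta u_P^*$, and (5) implies that the reflection coefficient

$$
R(\eta)=|\beta/\alpha|^2 \tag{13}
$$

is less than one. Substituting into $u_j=-\operatorname{Im}(e^{-i\pi\theta}u)$, we find that the neuron eventually fires when $\Phi_P+\theta'$ is an integer, where

$$
e^{2\pi i\theta'}=\frac{\alpha^*e^{2\pi i\theta}-\beta}{\alpha-\beta^*e^{2\pi i\theta}}.
$$

The right-hand side is analytic in $e^{2\pi i\theta}$ on the unit disc. The average of $e^{2\pi iq\theta'}$ over $\theta$ is thus $(-\beta/\alpha)^q$ for $q\ge1$.

Let $E_{qm}(\eta)$ be the Fourier coefficients of the periodic function $e^{2\pi iq(\Phi_P-\nu_Pt)}$, and let $\nu_{qm}=q\nu_P+m/P$. The limiting spike train is $\dot\Phi_P\sum_qe^{2\pi iq(\Phi_P+\theta')}$. For $\tau=\tau_0+\ell P$ this gives

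$$
X=\sum_{q\ne0}F_q\,e^{2\pi iq(\theta'+\ell P\nu_P)}+o(1),\qquad F_q=\sum_m\frac{\nu_{qm}}{q}E_{qm}\hat f^*(\nu_{qm})e^{2\pi i\nu_{qm}\tau_0}.
$$

After integration over $\eta$, all terms oscillating with $\ell P\nu_P$ vanish by the Riemann–Lebesgue lemma. The overall mean of $X$ thus tends to zero. The $\theta$-average of $X^2$ contributes $\sum|F_q|^2$, and the square of the $\theta$-average of $X$ contributes $\sum R^{|q|}|F_q|^2$. Averaging over $\tau_0$ removes the cross terms in $m$, and we arrive at

$$
W_0(\nu)=\sum_{q\ne0}\sum_m\frac{\nu^2}{q^2}\int_{\rm bands}g\,\big(1-\sigma R^{|q|}\big)|E_{qm}|^2\,\delta(\nu-\nu_{qm})\,d\eta. \tag{14}
$$

Each harmonic of an unlocked neuron acquires sidebands spaced by the frequency of the rhythm. Since $\sum_m|E_{qm}|^2=1$, the spectrum obeys the sum rule

$$
\int\frac{W_0(\nu)}{(2\pi\nu)^2}\,d\nu=\int_{\rm bands}g\Big[\frac1{12}-\frac{\sigma}{2\pi^2}\sum_{q\ge1}\frac{R^q}{q^2}\Big]d\eta. \tag{15}
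$$

For random sampling, the continuous spectrum of the integrated noise therefore has total power equal to one twelfth of the fraction of unlocked neurons, whatever the waveform of the rhythm.

If $h_P$ is constant, only $m=0$ remains and only $\hat f(0)=0$ is needed. In terms of the density $g_\nu$ of the firing rates, and with $R$ regarded as a function of the rate, Eq. (14) becomes

$$
W_0(\nu)=\sum_{q\ge1}\frac{\nu^2}{q^3}\,g_\nu\Big(\frac\nu q\Big)\Big[1-\sigma R^q\Big(\frac\nu q\Big)\Big],\qquad\nu>0. \tag{16}
$$

For random sampling this is the formula of Ref. [5]. For regular sampling the noise is weaker, by factors that depend on the initial state and on all past stimuli.

For example, if the input is constant from the start, then $u=\cos\pi\nu t-(z_{\rm in}/\pi\nu)\sin\pi\nu t$ and

$$
R(\nu)=\frac{v_{\rm in}^2+\pi^2(\nu-r_{\rm in})^2}{v_{\rm in}^2+\pi^2(\nu+r_{\rm in})^2}.
$$

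A narrow initial distribution gives $R$ close to one. The firing rate then relaxes to its usual value, while the low harmonics of the noise remain almost completely suppressed.

We now turn to the coupled network. The function $u$ is entire in $\eta$, of order at most $1/2$, and has no zeros in the closed upper half-plane. Applying the residue theorem to the logarithm of each factor of its Hadamard product gives

$$
\int g\Phi\,d\eta=\frac1\pi\operatorname{Im}\sum_lc_l\int_0^tz_l\,dt',\qquad z_l(t)=z(\zeta_l,t).
$$

Together with (7), this yields

$$
\dot z_l=z_l^2+\zeta_l+I+Js,\qquad r=\frac1\pi\operatorname{Im}\sum_lc_lz_l,\qquad s=r+\frac{\chi}{\sqrt N}, \tag{17}
$$

with $z_l(0)=z_{\rm in}$ and $\chi=\chi[I+Js]$. For the Lorentzian, $z_1=v+i\pi r$, and these are the equations of the nested setting of Ref. [5]. They are exact for every $N$, but the noise still depends on the unknown output.

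Let $\bar z_l,\bar r$ be the solution of (17) without noise, and suppose that $I$ and $\bar z_l$ are bounded for $t\ge0$. We close the system by replacing $\chi$ with the noise $\chi_0$ found above for the input $\bar h=I+J\bar r$. The output of this stochastic neural mass model is denoted by $s_{\rm m}$.

To estimate the error of the closure, we compare pulse trains after a unit synaptic filter:

$$
\tilde f(t)=\int_0^te^{t'-t}f(t')\,dt',\qquad\|f\|_T=\sup_{t\le T}|\tilde f(t)|.
$$

Call an interval $(t',t]\subset[0,T]$ of length at most one a window. The norm $\|f\|_T$ is at most twice the largest modulus of the integral of $f$ over a window.

We shall use Bernstein's inequality [16] in the following form. A sum of independent centred terms, bounded by one and of total variance $D$, exceeds $C(\sqrt{DH}+H)$ in modulus with probability at most $2e^{-3H}$.

Apply it, with $H=CL$, to the integrals of $\chi_1$ over intervals of length at most three with ends on a grid of step $1/N$. The counts are monotone and $\bar r$ is bounded, so moving the ends of a window to the grid, outward or inward, bounds the integral of $\chi_0$ up to $C/\sqrt N$. With the bounds on $b_N$ and on the mean, we get with high probability

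$$
\|\chi_0\|_T\le C\big(L+T^{2/3}N^{-1/6}\big). \tag{18}
$$

The response of the model to noise is measured by the gain

$$
G=1+\sup_{t\le T}\int_0^t\|\mathcal U(t,t')\|\,dt',
$$

where $\mathcal U$ is the propagator of the noise-free system linearized along $\bar z_l$. Replace $\chi/\sqrt N$ in (17) by a signal $f$ and call the output $s_f$. Since $f=\dot{\tilde f}+\tilde f$, the variables $y_l=z_l-\bar z_l-J\tilde f$ obey

$$
\dot y_l=2\bar z_ly_l+\frac J\pi\operatorname{Im}\sum_{l'}c_{l'}y_{l'}+J(2\bar z_l+1)\tilde f+(y_l+J\tilde f)^2.
$$

The first two terms generate $\mathcal U$. If $G^2\|f\|_T$ is small enough, the corresponding integral equation is a contraction on the ball $\sup|y_l|\le CG\|f\|_T$. For two such signals it gives

$$
\|s_f-s_{f'}\|_T\le CG\|f-f'\|_T. \tag{19}
$$

It also shows that $s_f-\bar r$ differs from the linear response by at most $CG^3\|f\|_T^2$.

The main difficulty is to bound the change of the noise when the input changes. The actual input depends on all $\eta_j$ and $\theta_j$, so the bound must hold for all nearby inputs at once. Fix $\lambda\le1/2$ and call $h$ admissible if $\|h-\bar h\|_T\le\lambda$. Then $h=\bar h+\dot B+B$, where the filtered difference $B$ satisfies $|B|\le\lambda$ and $B(0)=0$. All estimates below are uniform over admissible inputs and over $t\le T$.

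First we show that an admissible perturbation acts at most as a small shift of the bias current. The variable $U=V-B$ receives no pulses and obeys $\dot U=(U+B)^2+\eta+\bar h+B$. Since $2|UB|\le\lambda U^2/k+\lambda k$, the variables $Y_\pm=(1\pm\lambda/k)U$ satisfy

$$
\dot Y_+\le Y_+^2+\eta+C\lambda k+\bar h,\qquad \dot Y_-\ge Y_-^2+\eta-C\lambda k+\bar h.
$$

They pass through infinity together with $V$, and the comparison principle holds through the spikes in the variable $\arctan Y_\pm$. Multiplying $V(0)$ by $1\pm\lambda/k$ changes $\theta$ by at most $C\lambda$. Comparing the counts and averaging over $\theta$, we obtain

$$
\bar\Phi(\eta-C\lambda k,t)-C\lambda\le\Phi(\eta,t)\le\bar\Phi(\eta+C\lambda k,t)+C\lambda. \tag{20}
$$

The shift does not grow with time, which is what allows long observation intervals. Comparison with the constant currents $\eta\pm Ck$ gives in addition, for every window,

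$$
|\Delta n-\nu_0\Delta t|\le C,\qquad|\Delta\Phi-\nu_0\Delta t|\le C,\qquad0\le\Phi\le CkT. \tag{21}
$$

Divide the currents into shells $K\le k<2K$, where $K=1,2,4,\dots$. A shell has length at most $CK^2$, and $g\le CK^{-4}$ on it. Integrating (20) and using the monotonicity of $\bar\Phi$, we get

$$
\int_{\rm shell}g|\Phi-\bar\Phi|\,d\eta\le CK^{-4}(\lambda K\cdot KT+\lambda K^2)\le C\lambda TK^{-2}.
$$

Consider the functions $f_1=\Delta\Phi-\Delta\bar\Phi$ and $f_2=\min(1,|\Phi-\bar\Phi|)$, set to zero outside the shell. Both are bounded by (21), and both are built from monotone functions. Their integrals and total variations therefore satisfy

$$
\int g|f_{1,2}|\,d\eta\le C\mu K^{-2},\qquad\operatorname{TV}(f_{1,2})\le CKT,\qquad\mu=\min(1,\lambda T). \tag{22}
$$

Split (7) into the sampling part $\langle\Phi\rangle-\int g\Phi$ and the phase part $\langle\lfloor\Phi+\theta_j\rfloor-\Phi\rangle$. For the sampling part we use the following bound, valid with high probability for all functions of bounded variation simultaneously:

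$$
\Big|\langle f\rangle-\int gf\Big|\le C\Big[\Big(\frac{L\operatorname{TV}(f)}N\int g|f|\Big)^{1/2}+\frac{L\operatorname{TV}(f)}N\Big]. \tag{23}
$$

For indicators of intervals it is immediate under regular sampling. Under random sampling it follows from Bernstein's inequality for the $O(N^2)$ intervals with ends at the quantiles $j/N$. For general $f$, decompose $f$ into the level sets $\{f>x\}$, $x>0$, and $\{f<x\}$, $x<0$. The number of intervals in these sets, integrated over $x$, is at most $\operatorname{TV}(f)$; the whole line produces no error and is not counted. Their integrated weight is at most $\int g|f|$. The Cauchy–Schwarz inequality then gives (23).

Equations (22) and (23) imply

$$
\Big|\langle f_1\rangle-\int gf_1\Big|\le C\Big[\sqrt{\frac{L\mu T}{KN}}+\frac{LKT}N\Big],\qquad\langle f_2\rangle\le C\Big[\frac\mu{K^2}+\frac{LKT}N\Big]. \tag{24}
$$

For the phase part we fix the currents and use bracketing [16]. The point is that admissible inputs produce only a limited number of distinguishable profiles $\Phi(\cdot,t)$. To count them, take a shell with $KT\le CN$ and put $w=\dot u+Bu$. Then

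$$
\dot u=w-Bu,\qquad\dot w=Bw-(\eta+\bar h+B+B^2)u.
$$

Gronwall's inequality for $(Ku,w)$ gives $|u|,|w|\le e^{CKT}$ in the complex disc $|\eta|\le8K^2$. For real $\eta$ in this disc, Eq. (5) gives $|u||w|\ge\pi r_{\rm in}$, whence $|u|\ge e^{-CKT}$. The Taylor polynomial of $u$ of degree $d=\lceil C(KT+L)\rceil$ thus approximates $u$ on $[-4K^2,4K^2]$ with relative error $N^{-2}$. In terms of its roots $\rho_m$, of which there are at most $d$,

$$
\pi\Phi(\eta,t)=A-\sum_m\arg(\eta-\rho_m)+O(N^{-2}),\qquad|A|\le Cd.
$$

Round $A$ to a multiple of $N^{-2}$ and each $\arg(\eta_j-\rho_m)$ down to a multiple of $\pi N^{-3}$. The rounded angles of a root are determined by its position relative to at most $N^4$ lines through the points $\eta_j$. These lines divide the plane into at most $CN^8$ faces, edges and vertices. There are hence at most $e^{CdL}$ rounded profiles.

Shifting these profiles by $\pm1/N$, we obtain a set of at most $e^H$ vectors, with $H=CKTL^2$, that does not depend on the $\theta_j$. For large $N$, every admissible profile on the shell lies between two of these vectors, whose components differ by $2/N$.

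For a vector $x$ let $Z(x)=\sum_j(\lfloor x_j+\theta_j\rfloor-x_j)$, summed over the shell. The terms of $Z(x)-Z(x')$ are independent, centred and bounded by one. As in (11), their variances are at most $\min(1,|x_j-x_j'|)$. Bernstein's bound therefore holds for all $e^{2H}$ pairs of vectors at once, except with probability $2e^{-H}$.

If $x^-\le\Phi\le x^+$ is a bracket, monotonicity of the integer part gives $Z(x^-)-2\le Z(\Phi)\le Z(x^+)+2$. Using this for $\Phi$ and $\bar\Phi$, and then (24), we find

$$
\frac{|Z(\Phi)-Z(\bar\Phi)|}N\le C\Big[\sqrt{\frac{H\langle f_2\rangle}N}+\frac HN\Big]\le C\Big[L\sqrt{\frac{\mu T}{KN}}+\frac{L^2KT}N\Big]. \tag{25}
$$

Let $M$ be the smallest power of two not less than $(N/T)^{1/3}$. Apply (25) at both ends of a window, add the first bound in (24), and sum over the $O(L)$ shells with $K<M$. By (21) and (23), the region $k\ge M$ adds at most $C(M^{-2}+L/N)$ to $|\Delta\xi-\Delta\bar\xi|$. Thus, with high probability, all admissible inputs satisfy

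$$
\|\chi[h]-\chi_0\|_T\le C\big(L\sqrt{\mu T}+L^2T^{2/3}N^{-1/6}\big). \tag{26}
$$

It remains to check that the actual input is admissible. Let $t_*$ be the infimum of the times at which its $|B|$ exceeds $\lambda$, and suppose that $t_*\le T$. The counts and phases on $[0,t_*]$ depend only on the input before $t_*$. Continuing that input by $\bar h$ makes it admissible, so (26) holds for the actual noise on $[0,t_*]$.

Assume that $G^2L^2\sqrt{T/N}\to0$ and take $\lambda=1/2$. Equations (18) and (26) give $\|\chi\|_{t_*}\le CL^2\sqrt T$. Then (19) gives $\|s-\bar r\|_{t_*}\le CGL^2\sqrt{T/N}$, which tends to zero. Since $h-\bar h=J(s-\bar r)$, we have $|B|\le\lambda/2$ on $[0,t_*]$. As $B$ is right-continuous, this contradicts the definition of $t_*$. The input is thus admissible, and the same bounds hold on $[0,T]$.

Assume in addition that $\varepsilon=L^2(GT^2/\sqrt N)^{1/3}\to0$, and repeat the argument with $\lambda=GL^2/\sqrt N$. Since $\mu\le\lambda T$, the right-hand side of (26) is at most $C\varepsilon$. Hence $\|\chi\|_{t_*}\le CL$ and $|B|\le CGL/\sqrt N\le\lambda/2$, which is again a contradiction. Finally, we apply (19) to $\chi/\sqrt N$ and $\chi_0/\sqrt N$.

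We have arrived at the main result. *For either sampling, any $J$, any bounded input $I$ and any bounded noise-free trajectory, let $T=T(N)\ge1$ satisfy $G^2L^2\sqrt{T/N}\to0$. Then with high probability*

$$
\|s-\bar r\|_T\le CG\sqrt{T/N}\,\ln^2N. \tag{27}
$$

*If also $\varepsilon=(GT^2/\sqrt N)^{1/3}\ln^2N\to0$, then with high probability*

$$
\|\chi-\chi_0\|_T\le C\varepsilon,\qquad\|s-s_{\rm m}\|_T\le\frac{CG\varepsilon}{\sqrt N}. \tag{28}
$$

The estimate (26) concerns one population with an arbitrary admissible input. For a fixed number of coupled populations with sizes proportional to $N$, it applies to each of them. The proofs of (19), (27) and (28) are then unchanged, with $J$ a matrix and $G$ the gain of the joint model. This covers excitatory–inhibitory networks.

For fixed $T$, the error of the stochastic model is $O(N^{-2/3}\ln^2N)$ along any bounded trajectory, including an unstable or chaotic one. If the trajectory approaches a linearly stable limit cycle, then $G\le CT$. Equation (28) holds for $T\ll N^{1/6}/\ln^2N$, and the driving noise has the spectrum (14).

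If $\mathcal U$ decays exponentially, as for a stable equilibrium or a stable forced oscillation, then $G$ is bounded and (28) holds for $T\ll N^{1/4}/\ln^3N$. In this case (27) also shows that, with high probability, the noise cannot drive the network out of the regime at times $T\ll N/\ln^4N$.

Finally, let the trajectory approach an exponentially stable equilibrium, and let $S(\nu)$ be the frequency response of $r$ to the input current there. By (28) and the linearization bound following (19), on every fixed interval $\sqrt N(s-\bar r)$ is asymptotically the linear response to $b_N+\chi_1$.

Testing the response to $\chi_1$ against $f(t-\tau)$ amounts to testing $\chi_1$ against another function. As $\tau\to\infty$, that function, shifted by $\tau$, converges in the norm $\int(|f|+|\dot f|)$ to the function with transform $(1+JS)^*\hat f$. By (8), this norm bounds the contribution of each neuron, so (12) passes to the limit. The response to $b_N$ tends to a constant. We obtain the shift of the rate and the output spectrum

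$$
\delta s=\frac{[1+JS(0)]\,b_N}{\sqrt N},\qquad W_J(\nu)=|1+JS(\nu)|^2\sum_{q\ge1}\frac{\nu^2}{q^3}g_\nu\Big(\frac\nu q\Big)\Big[1-\sigma R^q\Big(\frac\nu q\Big)\Big]. \tag{29}
$$

The spectrum of Refs. [5,7] is the case $\sigma=0$. The shift and the memory factor are absent from the formulas of those works.

The scope of these results should be kept in mind. In the spectra, $N\to\infty$ is taken before $t\to\infty$. We make no claim about times of order $N$ or longer, which are reached in the simulations of Refs. [5,7], and we do not claim that the exponents in (28) are optimal. The proof also uses global coupling and initial potentials independent of the currents.

Finite-size fluctuations have been studied by several other methods. Buice and Chow developed a formal system-size expansion for deterministic spiking networks [17], and mesoscopic equations are available for neurons with intrinsic noise [18]. Central limit theorems on fixed time intervals are known for smooth deterministic interactions [19] and for randomly spiking neurons [20]. The network (1) has neither smooth interactions nor intrinsic noise, and the estimates (20) and (26) take their place. For Kuramoto-type models, the covariance of fluctuations was calculated in stationary states [21]. Regular and random sampling are known to give different critical scaling there [22] and different spectra on times proportional to $N$ [23]. The memory factor found here is a separate effect, present as soon as a transient has decayed. Equations (11), (14) and (28) extend stochastic next-generation models to transients and rhythms, and give a guarantee of their accuracy.

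---

[1] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[2] T. B. Luke, E. Barreto, and P. So, Neural Comput. **25**, 3207 (2013).

[3] E. Montbrió, D. Pazó, and A. Roxin, Phys. Rev. X **5**, 021028 (2015).

[4] V. Klinshov, S. Kirillov, and V. Nekorkin, Phys. Rev. E **103**, L040302 (2021).

[5] V. Klinshov and S. Kirillov, *Shot noise in next-generation neural mass models*, arXiv:2205.01984.

[6] V. V. Klinshov, P. S. Smelov, and S. Yu. Kirillov, Chaos **33**, 061101 (2023); S. Yu. Kirillov, P. S. Smelov, and V. V. Klinshov, Chaos **34**, 053120 (2024).

[7] S. Yu. Kirillov, O. A. Goryunov, J. Zhu, and V. V. Klinshov, *Shot noise generated by subpopulations of neural networks*, arXiv:2605.16982.

[8] W. E. Milne, Phys. Rev. **35**, 863 (1930).

[9] S. Watanabe and S. H. Strogatz, Physica D **74**, 197 (1994); for QIF neurons see B. Pietras, R. Cestnik, and A. Pikovsky, arXiv:2209.00922.

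[10] P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), Ch. XI.

[11] D. H. Bailey, J. M. Borwein, and R. E. Crandall, Exp. Math. **18**, 107 (2009).

[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Ch. XVII.

[13] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[14] C. R. Laing and O. E. Omel'chenko, Biol. Cybern. **117**, 259 (2023).

[15] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 3.

[16] A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes* (Springer, 1996).

[17] M. A. Buice and C. C. Chow, PLoS Comput. Biol. **9**, e1002872 (2013).

[18] T. Schwalger, M. Deger, and W. Gerstner, PLoS Comput. Biol. **13**, e1005507 (2017); G. V. Vinci, R. Benzi, and M. Mattia, arXiv:2112.14867.

[19] W. Braun and K. Hepp, Commun. Math. Phys. **56**, 101 (1977).

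[20] E. Löcherbach, arXiv:2201.09255.

[21] O. E. Omel'chenko and G. A. Gottwald, arXiv:2511.03700.

[22] H. Hong, H. Chaté, L.-H. Tang, and H. Park, arXiv:1503.06393.

[23] S. Yu. Kirillov and V. V. Klinshov, arXiv:2603.28523.
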